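\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathbb{Y}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
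\newcommand{\eps}{\varepsilon}
\newcommand{\stable}[1]{\mathcal{S}_\alpha(#1)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title[Optimal edge recovery with stable neural networks]{Wide stable neural networks: Optimal edge recovery, small ball probabilities and the role of depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately neural network priors with independent $\alpha$-stable weights recover functions with edges from data in Gaussian white noise. For $\tanh$ networks with at least three hidden layers we prove an oracle inequality with respect to piecewise polynomials on curved partitions. It holds uniformly over large widths and at infinite width, for every tempered posterior and, on average over the noise level, for the ordinary posterior mean. It contains a saturation term, which we show to be sharp by identifying the small ball exponent of the limit process. As a consequence, the fixed infinite-width prior is minimax optimal, up to logarithms, for planar images with $C^2$ pieces and $C^2$ edges if and only if $\alpha\le 4/3$. This includes Cauchy weights. Gaussian priors and stable networks with one hidden layer are polynomially worse. In X-ray tomography, mollified draws from the tempered posterior attain the Cand\`es--Donoho rate when $\alpha\le 2/3$. A hyperprior on the weight scale removes the saturation for every $\alpha<2$.
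\end{abstract}

\maketitle
\sloppy

\section{Introduction}

When R.~Neal identified the Gaussian limit of wide Bayesian neural networks in \cite{Neal}, he also pointed out its drawback: every hidden unit makes a negligible contribution, so that no unit can represent a feature of the data. He suggested weights with a stable distribution as a remedy.

Li, Dunlop and Stadler \cite{LDS} brought these networks into Bayesian inversion for a different reason. Lassas and Siltanen \cite{LS} had shown that the conditional mean under the total variation prior ceases to preserve edges when the discretization is refined. One therefore wants a prior that has a limit in function space, and whose posterior recovers discontinuities well in that limit. For stable networks, Soto \cite{Soto} established the first property, by proving that both the priors and the posteriors converge in fractional Sobolev spaces as the width grows. The evidence for the second property has been numerical.

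This paper is about the second property. We call a prior edge-preserving if it recovers piecewise smooth functions at the minimax rate, up to logarithms, and we find out which infinitely wide stable networks do so. For planar images with $C^2$ pieces and $C^2$ edges, observed in white noise of variance $1/n$, the worst-case mean squared errors are as follows, up to logarithms.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
Prior & Error\\
\hline
any Gaussian prior (classical) & at least $n^{-1/3}$\\
stable network, one hidden layer & at least $n^{-1/2}$\\
stable network, three or more hidden layers, $4/3<\alpha<2$ & $n^{-(4+\alpha)/(4+3\alpha)}$\\
stable network, three or more hidden layers, $\alpha\le 4/3$ & $n^{-2/3}$ (minimax)\\
\hline
\end{tabular}
\end{center}

Sections \ref{ss:stable} and \ref{ss:model} set up the model, define the error precisely and review earlier work. The theorems are stated in Section \ref{ss:results}, and Section \ref{ss:structure} describes the layout of the proofs.

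\subsection{Stable distributions}\label{ss:stable}

Fix $\alpha\in(0,2)$. We write $w\sim\stable{\sigma}$ if $\E e^{i\theta w}=\exp(-\sigma^\alpha|\theta|^\alpha)$, and refer to \cite{ST} for background. The density $p_\sigma$ of $w$ is continuous and satisfies
\begin{equation}\label{eq:density}
 p_\sigma(x)\approx \sigma^\alpha(\sigma+|x|)^{-1-\alpha}.
\end{equation}
We can write $w=s\xi$, where $\xi$ is standard Gaussian, $s=\sigma\sqrt{2A}$ is independent of $\xi$, and $A>0$ has Laplace transform $\E e^{-\lambda A}=\exp(-\lambda^{\alpha/2})$. We call $s$ the \emph{random scale} of $w$. One has $\P(A>x)\approx 1\wedge x^{-\alpha/2}$. Together with $\P(A\le x)\le e\,\E e^{-A/x}$, this gives $\P(A\le x)\le\exp(-cx^{-\alpha/2})$ for all $x>0$.

Let $s_1,\dots,s_H$ be the random scales of independent $\stable{\sigma H^{-1/\alpha}}$ variables. Let $c_1,\dots,c_H\ge0$ and $y=\sigma^\alpha H^{-1}\sum_i c_i^\alpha$. Then $\sum_i s_i^2c_i^2$ has the law of $2y^{2/\alpha}A$. The tail bounds for $A$ give, with constants depending only on $\alpha$,
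\begin{gather}
 \E\sum_{i}(1\wedge s_ic_i)^2\lesssim y,\label{eq:count}\\
 \E\Bigl(1\wedge\sum_i s_i^2c_i^2\Bigr)^{\alpha/2}\lesssim\omega(y),\qquad \omega(y):=y\log(e+1/y),\label{eq:omega}\\
 \P\bigl(\max_i s_i\le x\bigr)\le\exp\bigl(-c(\sigma/x)^{\alpha}\bigr).\label{eq:max}
\end{gather}
The function $\omega$ is increasing and concave.

\subsection{The model and previous literature}\label{ss:model}

Let $\U=(-1,1)^d$, and write $\|\cdot\|$ for the norm of $L^2(\U)$. The network with $L\ge1$ hidden layers of widths $\bH=(H_1,\dots,H_L)$ is
\begin{equation}\label{eq:network}
 g^{(1)}_j(x)=u_j\cdot x+a^{(1)}_j,\qquad \phi^{(\ell)}_j=\tanh g_j^{(\ell)},\qquad
 g^{(\ell+1)}_j=a_j^{(\ell+1)}+\sum_{i=1}^{H_\ell}w^{(\ell)}_{ji}\phi_i^{(\ell)},
\end{equation}
with output $f^{\bH}=g_1^{(L+1)}$. All parameters are independent. The coordinates of $u_j$ are $\stable{\sigma_u}$, the biases are $\stable{\sigma_a}$, and $w_{ji}^{(\ell)}\sim\stable{\sigma_vH_\ell^{-1/\alpha}}$, with fixed $\sigma_u,\sigma_a,\sigma_v>0$. This is the model of \cite[Section 4]{Soto} with the activation used in \cite{LDS}.

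As $\min_\ell H_\ell\to\infty$, the finite-dimensional distributions of $f^{\bH}$ converge \cite{DL,FFP,JLLY}. The limit is $f^\infty=g^{(L+1)}$, where $g^{(1)}(x)=u\cdot x+a$ and
\[
 -\log\E\exp\Bigl(i\sum_k\theta_kg^{(\ell+1)}(x_k)\Bigr)=\sigma_a^\alpha\Bigl|\sum_k\theta_k\Bigr|^\alpha+\sigma_v^\alpha\,\E\Bigl|\sum_k\theta_k\tanh g^{(\ell)}(x_k)\Bigr|^\alpha .
\]
We realize it by the LePage series \cite[Section 3.10]{ST}
\begin{equation}\label{eq:lepage}
 g^{(\ell+1)}=a+\sum_{i\ge1}s_i\xi_i\tanh g_i^{(\ell)},\qquad s_i=c_\alpha\sigma_v\Gamma_i^{-1/\alpha}.
\end{equation}
Here $\Gamma_1<\Gamma_2<\cdots$ form a unit Poisson process, the $\xi_i$ are standard Gaussian, the $g_i^{(\ell)}$ are copies of $g^{(\ell)}$, $a\sim\stable{\sigma_a}$, and all of these are independent. Since $\sum_i s_i^2<\infty$, the series converges almost surely in $L^2(\U)$. We denote the laws of $f^{\bH}$ and $f^\infty$ on $L^2(\U)$ by $\Pi^{\bH}$ and $\Pi^\infty$.

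The unknown $f_0\in L^2(\U)$ is observed through
\begin{equation}\label{eq:data}
 Y=\G(f_0)+n^{-1/2}W,
\end{equation}
where $W$ is white noise on a separable Hilbert space $(\Y,|\cdot|)$. The forward map $\G$ may be nonlinear. We assume that for some $t\ge0$
\begin{equation}\label{eq:forward}
 |\G(f)-\G(f')|\lesssim\|f-f'\|_{-t},\qquad \|f\|_{-t}:=\|f\one_\U\|_{H^{-t}(\R^d)}.
\end{equation}
Denoising corresponds to $\G=\mathrm{id}$ and $t=0$. The planar Radon transform satisfies $|\G f|\approx\|f\|_{-1/2}$ by \cite[Theorem II.5.1]{Nat}.

Given a prior $\Pi$ and $\kappa\in(0,1]$, let
\[
 \Pi_n^\kappa(\ud f\mid Y)\propto\exp\Bigl(\kappa n\langle Y,\G(f)\rangle-\frac{\kappa n}2|\G(f)|^2\Bigr)\Pi(\ud f).
\]
This is the ordinary posterior when $\kappa=1$. For $\kappa<1$ it is the \emph{tempered} posterior, that is, the posterior computed with the noise variance inflated by the factor $1/\kappa$. Let $\widehat\G_n$ be the mean of $\G(f)$ under the ordinary posterior, taken coordinatewise in an orthonormal basis. In denoising it is the conditional mean estimate of $f_0$. We study the risks
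\[
 \cR_n^\kappa(f_0)=\E\int|\G(f)-\G(f_0)|^2\,\Pi^\kappa_n(\ud f\mid Y)\quad(\kappa<1),\qquad
 \cM_n(f_0)=\E|\widehat\G_n-\G(f_0)|^2 .
\]
A bar denotes the average over the noise level, with the prior held fixed:
\[
 \overline{\cM}_n=\frac1n\int_0^n\cM_\tau\,\ud\tau,\qquad \overline{\cR}{}^\kappa_n=\frac1n\int_0^n\cR^\kappa_\tau\,\ud\tau .
\]

We know of no earlier recovery rates for the priors $\Pi^\infty$. Their posteriors are studied at a fixed noise level in \cite{Soto}, and computations with stable network priors appear in \cite{LDS,LB}. The closest results concern finite networks. Imaizumi and Fukumizu \cite{IF} obtain near-minimax rates for piecewise smooth functions, with a sparse prior whose architecture depends on $n$ and on the smoothness. Kong and Kim \cite{KK} treat ordinary posteriors of dense networks whose dimensions vary with $n$. Castillo and Egels \cite{CE} show that heavy tails give adaptive rates for tempered posteriors, using weight scales as small as $\exp(-(\log n)^{2+\delta})$; see also \cite{ACE}. Nguyen, Westerhout and Arbel \cite{NWA} obtain tempered posterior rates for H\"older functions under a fixed prior, by giving a shallow network a random finite width. Priors that parametrize a boundary or a level set directly are analysed in \cite{LG,AKRT}.

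In the cited results on networks, the neurons that are not needed for the approximation are absent or negligible. Under $\Pi^\infty$ there are infinitely many of them, and they add a random field of order one to the input of every neuron beyond the first layer. The cost of suppressing these fields is the main subject of our proofs.

\subsection{Main results and discussion}\label{ss:results}

Fix an integer $m\ge2d$. A \emph{cell} is a set $\{x\in\U:Q_1(x)>0,\dots,Q_m(x)>0\}$, where the $Q_i$ are nonzero polynomials of degree at most $m$. Let $\Sigma_N$ consist of the sums of $m$ functions of the form
\begin{equation}\label{eq:pp}
 \sum_{k=1}^NP_k\one_{S_k},
\end{equation}
where $S_1,\dots,S_N$ are disjoint cells and the $P_k$ are polynomials of degree at most $m$ with coefficients in $[-m,m]$. This covers, for example, piecewise polynomials on arbitrary triangulations and on the wedgelet partitions of \cite{Don}. The prior does not depend on $m$. The critical exponent in all our results is
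\begin{equation}\label{eq:rstar}
 r_*=\frac1\alpha-\frac12+\frac{3+2t}{2d}.
\end{equation}

\begin{theorem}[Oracle inequality]\label{th:oracle}
Let $L\ge3$ and assume \eqref{eq:forward}. There are constants $C$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\Pi=\Pi^\infty$, or $\Pi=\Pi^{\bH}$ with $\min_\ell H_\ell\ge n^{2L+3}$. For $f_0\in L^2(\U)$ put
\[
 \mathcal O_n(f_0)=\inf_{1\le N\le n}\ \inf_{f_*\in\Sigma_N}\Bigl\{|\G(f_*)-\G(f_0)|^2+(\log n)^C\Bigl(\frac Nn+n^{-\frac{2r_*}{2r_*+1}}\Bigr)\Bigr\}.
\]
\begin{enumerate}[(i)]
\item For every $\kappa\in(0,1)$,
\[
 \cR_n^\kappa(f_0)\le\frac{2\,\mathcal O_n(f_0)}{\kappa(1-\kappa)}\qquad\text{and}\qquad\overline{\cM}_n(f_0)\le 2\,\mathcal O_n(f_0).
\]
\item For every finite nonempty set $\Psi$ of unit vectors in $\Y$, the ordinary posterior satisfies
\[
 \E\int\max_{\psi\in\Psi}\langle\G(f)-\G(f_0),\psi\rangle^2\,\Pi^1_n(\ud f\mid Y)\le C\Bigl(\mathcal O_n(f_0)+\frac{\log(2\#\Psi)}{n}\Bigr).
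\]
\item If $\sigma_v$ is itself random, with a fixed density that is bounded below on some interval $(0,\sigma_0)$, then (i) and (ii) hold without the term $n^{-2r_*/(2r_*+1)}$.
\end{enumerate}
For $L=2$ the same statements hold if the polynomials $P_k$ in \eqref{eq:pp} are required to be constant.
\end{theorem}

The second theorem shows that the term involving $r_*$ is present at every $f_0$, and that one hidden layer is not enough.

\begin{theorem}[Lower bounds]\label{th:lower}
For every $\kappa\in(0,1)$ we have $\overline{\cR}{}^\kappa_n\ge\overline{\cM}_n$. Moreover, the following hold for all large $n$.
\begin{enumerate}[(i)]
\item Let $L\ge2$ and $\Pi=\Pi^\infty$, and let $\G$ be linear with $|\G f|\approx\|f\|_{-t}$. Then
\[
 \inf_{f_0\in L^2(\U)}\overline{\cM}_n(f_0)\gtrsim(\log n)^{-2L}\,n^{-\frac{2r_*}{2r_*+1}} .
\]
\item Let $L=1$, $d=2$ and $\G=\mathrm{id}$, and let $f_0$ be the indicator of the disc $\{|x|^2<1/2\}$. Then $\overline{\cM}_n(f_0)\gtrsim n^{-1/2}$, uniformly over all finite and infinite widths.
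\end{enumerate}
\end{theorem}

We now specialize to functions with edges. Let $\beta>0$ and $\gamma>1$, and fix a sufficiently large integer $B$. The class $\cC^{\beta,\gamma}$ consists of the restrictions to $\U$ of the functions
\begin{equation}\label{eq:cartoon}
 \sum_{j=1}^BF_j\one_{\{\psi_{j1}>0,\dots,\psi_{jB}>0\}},\qquad
 \|F_j\|_{C^\beta(\R^d)}\le B,\quad\|\psi_{ji}\|_{C^\gamma(\R^d)}\le B,\quad|\psi_{ji}|+|\nabla\psi_{ji}|\ge\frac1B .
\end{equation}
Thus $\beta$ is the smoothness of the pieces and $\gamma$ that of the edges, and edges may cross or form corners. We write $\lessapprox$ for an inequality up to a constant times a power of $\log n$. We also fix a smooth even probability density $\eta$ supported in the unit ball, and put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$.

\begin{theorem}[Edge recovery]\label{th:edges}
Let $d\ge2$, $L\ge3$, $\Pi=\Pi^\infty$ and $\kappa\in(0,1)$.
\begin{enumerate}[(i)]
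\item Let $\G=\mathrm{id}$ and
\[
 r=\min\Bigl\{\frac\beta d,\ \frac{\gamma}{2(d-1)},\ \frac1\alpha-\frac12+\frac3{2d}\Bigr\}.
\]
Then
\[
 \sup_{\cC^{\beta,\gamma}}\cR_n^\kappa\lessapprox n^{-\frac{2r}{2r+1}}\qquad\text{and}\qquad
 n^{-\frac{2r}{2r+1}}\lessapprox\sup_{\cC^{\beta,\gamma}}\overline{\cM}_n\le\sup_{\cC^{\beta,\gamma}}\overline{\cR}{}^\kappa_n\lessapprox n^{-\frac{2r}{2r+1}} .
\]
This is the minimax rate, up to logarithms, if and only if the minimum defining $r$ is attained by one of its first two entries. For $d=\beta=\gamma=2$ the condition reads $\alpha\le4/3$.
\item Let $d=2$ and let $\G$ be the Radon transform. Put $r=\min\{2,\,1/\alpha+1/2\}$ and $\eps=n^{-r/(2r+1)}$. Then, uniformly over $f_0\in\cC^{4,2}$,
\[
 \cR_n^\kappa(f_0)\lessapprox\eps^2\qquad\text{and}\qquad\E\int\|\eta_\eps*(f\one_\U)-f_0\|^2\,\Pi_n^\kappa(\ud f\mid Y)\lessapprox\eps .
\]
For $\alpha\le2/3$ the last bound is $n^{-2/5}$, which is the minimax rate up to logarithms.
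\end{enumerate}
Under the hyperprior of Theorem \ref{th:oracle} (iii), the upper bounds hold with the entries involving $\alpha$ deleted from the definitions of $r$.
\end{theorem}

\begin{remark}\label{re:comparison}
\begin{enumerate}[(i)]
\item The prior in Theorem \ref{th:edges} does not depend on $n$, $\beta$ or $\gamma$. Only the mollification scale in part (ii) uses the smoothness. The case $\alpha=1$, $L=3$ corresponds to the Cauchy networks with three hidden layers in \cite{LDS}.
\item Gaussian priors give linear estimators, which are known to be suboptimal in the presence of edges \cite{KT}; see also \cite{AW}. Their risk is at least of order $n^{-1/(d+1)}$ already for straight edges. We recall the argument in Remark \ref{re:gauss}.
\item The rate $n^{-2/5}$ in tomography is due to Cand\`es and Donoho \cite{CD}, who attain it with curvelets and compare it with $n^{-1/4}$ for linear methods and $n^{-1/3}$ for wavelet shrinkage. Our bound for Cauchy weights without a hyperprior is $n^{-3/8}$.
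\item The disc in Theorem \ref{th:lower} (ii) is a single cell. A second hidden layer therefore reduces its risk to $n^{-(4+\alpha)/(4+3\alpha)}$ up to logarithms, and this exponent exceeds $3/5$ for every $\alpha<2$.
\item Theorem \ref{th:oracle} also gives a quantitative form of Neal's suggestion about features. Let $f_0(x)=F(Vx)$, where $F\in C^\beta(\R^k)$ and $V$ is an unknown $k\times d$ matrix with orthonormal rows. Taylor expansion on preimages of cubes gives an approximation from $\Sigma_N$ with error $O(N^{-\beta/k})$. So the infinitely wide network attains the $k$-dimensional denoising rate $n^{-2\beta/(2\beta+k)}$, up to logarithms, whenever $\beta/k\le r_*$.
\end{enumerate}
\end{remark}

\begin{remark}\label{re:exponent}
Propositions \ref{pr:mass} and \ref{pr:deep} below imply that for $L\ge2$
\[
 -\log\Pi^\infty(\|f\|_{-t}\le\eps)=\eps^{-1/r_*}\qquad\text{up to powers of }\log(1/\eps).
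\]
The exponent does not depend on the depth. Its part $1/\alpha-1/2$ reflects the decay of the weights in \eqref{eq:lepage}. The number $3/2$ in \eqref{eq:rstar} comes from edges: with probability about $h^\alpha$ a neuron looks like a jump at resolution $h$, and a jump has detail of $L^2$-norm $h^{1/2}$ at that resolution.
\end{remark}

\begin{remark}\label{re:scope}
We do not prove that draws from the ordinary posterior contract in norm. For $\kappa=1$ we control the mean, on average over the noise level, and finite families of linear functionals at every noise level. Tempering is also used in \cite{CE,ACE,NWA}. Very little of it is needed here, since $\kappa=1-1/\log n$ costs only one more logarithm. We have not tried to optimize the logarithms or the lower bound on the widths.
\end{remark}

\subsection{Structure of the paper and notation}\label{ss:structure}

Section \ref{se:regularity} shows that the neurons of a stable network have $3/2$ derivatives in $L^2$ in an averaged sense. In Section \ref{se:mass} we combine this with a sparse tree planted inside the wide network, and obtain a lower bound for the prior mass around the elements of $\Sigma_N$. Section \ref{se:upper} proves the converse estimates, for deep and for shallow networks. The three theorems are deduced in Section \ref{se:bayes}. Appendix \ref{ap:cartoon} treats the classes $\cC^{\beta,\gamma}$, and Appendix \ref{ap:aux} contains two postponed proofs.

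The constants $c$ and $C$, and those implicit in $\lesssim$, $\approx$ and $\lessapprox$, may depend on the fixed parameters of the model and of the function classes. They never depend on $n$, $N$, $h$, $f_0$ or the widths. Lebesgue measure is denoted by $m_d$. The \emph{$h$-grid}, for $2/h\in\N$, is the partition of $\U$ into cubes of side $h$. We always take $h$ smaller than a suitable constant and write $\Lambda=\log(1/h)$. In Section \ref{se:regularity}, where $n$ does not appear, $\lessapprox$ hides powers of $\Lambda$.

\section{Sample regularity}\label{se:regularity}

In Section \ref{se:mass} we will condition a few neurons on very unlikely events, so we need an estimate that tolerates this. In a \emph{modified network}, a deterministic set of neurons in each hidden layer is declared \emph{exceptional}. The output of an exceptional neuron is an arbitrary jointly measurable random function $\R^d\to[-1,1]$. The other neurons follow \eqref{eq:network}. Their incoming weights and biases have the prior law, and are independent of each other, of everything in the lower layers, and of the exceptional outputs in their own layer.

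Let $P_h$ be the orthogonal projection of $L^2(\U)$ onto the functions that are affine on each cube of the $h$-grid.

\begin{proposition}\label{pr:regularity}
Consider a modified network of finite widths in which the proportion of exceptional neurons in each layer is at most $h^{2L+1}$. Then, with probability at least $9/10$,
\begin{equation}\label{eq:regularity}
 \frac1{H_\ell}\sum_{j=1}^{H_\ell}\bigl\|\phi_j^{(\ell)}-P_h\phi^{(\ell)}_j\bigr\|^\alpha\lessapprox h^{3\alpha/2},\qquad \ell=1,\dots,L.
\end{equation}
\end{proposition}

\begin{remark}
Step 1 below is a variant of the modulus of continuity estimate in \cite[Proposition 2.1]{Soto}, and by itself gives $h^{\alpha}$ on the right-hand side. The additional half derivative comes from Step 3, which shows that a steep neuron is steep only on a small set.
\end{remark}

\begin{proof}
Throughout, $x\in\R^d$ and $|z|\le h$. We write $\Delta_z\phi(x)=\phi(x+z)-\phi(x)$ and $\Delta_z^2=\Delta_z+\Delta_{-z}$. The index $j$ refers to a neuron in layer $\ell$, and $i$ runs over layer $\ell-1$, or over the input coordinates if $\ell=1$. We drop the layer superscripts and denote averages over layer $\ell$ by $\langle\cdot\rangle_\ell$.

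Write the incoming weights of the non-exceptional neurons as $s_{ji}\xi_{ji}$. Let $\E_s$ and $\|\cdot\|_p$ denote expectation and $L^p$-norm conditionally on all the random scales $s_{ji}$.

\smallskip
\emph{Step 1: first differences.} Put $\rho_i=h$ for the input coordinates and $\rho_j=1$ for the exceptional neurons. For the other neurons put
\[
 \rho_j=1\wedge\Bigl(\sum_is_{ji}^2\rho_i^2\Bigr)^{1/2}.
\]
Given the scales and the previous layer, $\Delta_zg_j(x)$ is a centered Gaussian with variance $\sum_is_{ji}^2|\Delta_z\phi_i(x)|^2$, where $\phi_i(x)=x_i$ if $\ell=1$. For $p\ge2$, the bound $\|\xi\|_p\le\sqrt p$, Minkowski's inequality and induction on $\ell$ give
\begin{equation}\label{eq:first}
 \|\Delta_z\phi_j(x)\|_p\le\bigl\|2\wedge|\Delta_zg_j(x)|\bigr\|_p\le2p^{\ell/2}\rho_j .
\end{equation}
For exceptional $j$ the middle term is omitted. By \eqref{eq:omega} and Jensen's inequality, $\E\langle\rho^\alpha\rangle_\ell\lesssim h^{2L+1}+\omega(\E\langle\rho^\alpha\rangle_{\ell-1})$. Hence
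\begin{equation}\label{eq:rho}
 \E\langle\rho^\alpha\rangle_\ell\lesssim h^\alpha\Lambda^\ell .
\end{equation}
Let $\cE_\ell$ be the event that $\langle\rho^\alpha\rangle_k\le h^\alpha\Lambda^{L+1}$ for all $k\le\ell$. Then $\P(\cE_L)\ge1-C/\Lambda$.

\smallskip
\emph{Step 2: good neurons.} A neuron in the first layer is called good if it is not exceptional. A neuron $j$ in a higher layer is called good if it is not exceptional and
\[
 X_j:=\sum_i\Bigl(1\wedge\frac{s_{ji}\rho_i}h\Bigr)^2\le\Lambda^{L+2},\qquad\max_is_{ji}\ge\Lambda^{-2/\alpha},\qquad\text{every $i$ with $s_{ji}>h$ is good}.
\]
Goodness depends only on the scales. Let $b_\ell$ be the proportion of neurons in layer $\ell$ that are not good.

Condition on the lower layers and suppose that $\cE_{\ell-1}$ holds. Then $X_j$ is a sum of independent $[0,1]$-valued variables, with mean at most $C\Lambda^{L+1}$ by \eqref{eq:count}. Thus $\E e^{X_j}\le\exp(C\Lambda^{L+1})$, and the first condition fails with probability at most $h^{2L+1}$. By \eqref{eq:max} the same is true of the second condition. By a union bound, the third fails with probability at most $Ch^{-\alpha}b_{\ell-1}$. It follows by induction that
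\begin{equation}\label{eq:bad}
 \E[b_\ell\one_{\cE_{\ell-1}}]\lesssim h^{2L+1-2(\ell-1)}\le h^3 .
\end{equation}

\smallskip
\emph{Step 3: relative increments.} For real $y,y'$ let $D(y,y')=|y-y'|/(|y|+|y'|)$, with $D(0,0)=0$. Since $\tanh$ is odd, increasing and concave on $[0,\infty)$, we have $D(\tanh y,\tanh y')\le D(y,y')$. Put
\[
 D_j(x,z)=D\bigl(\phi_j(x),\phi_j(x+z)\bigr),\qquad\vartheta(x)=1+\sum_{k=1}^d\frac1{h+|x_k|}.
\]
Note that $\int_\U\vartheta\lesssim\Lambda$. We claim that
\begin{equation}\label{eq:relative}
 \E_sD_j(x,z)\lessapprox h\,\vartheta(x)\qquad\text{for every good }j .
\end{equation}

If a random variable $G$ has a density bounded by $1/v$, then integration of the tail gives
\begin{equation}\label{eq:anti}
 \E\Bigl(1\wedge\frac b{|G|}\Bigr)\lesssim\omega(b/v)\lesssim\Lambda\Bigl(h+\frac bv\Bigr),\qquad b\ge0 .
\end{equation}
If $G'$ is a centered Gaussian with standard deviation $\delta$, then $\P(|G'|>\Lambda\delta)\le h$. So, whatever the joint law of $G$ and $G'$,
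\begin{equation}\label{eq:ratio}
 \E\Bigl(1\wedge\frac{|G'|}{|G|}\Bigr)\lesssim\Lambda^2\Bigl(h+\frac\delta v\Bigr).
\end{equation}

For $\ell=1$, condition on the scales and the bias, and take $G=g_j(x)$ and $G'=\Delta_zg_j(x)$. The ratio of their standard deviations satisfies $\delta/v\le h/\min_k|x_k|$. Since also $D_j\le1$, we get \eqref{eq:relative}.

Now let $\ell\ge2$ and let $j$ be good. Put $\mu_i=|\phi_i(x)|+|\phi_i(x+z)|$ and
\[
 v^2=\sum_is_{ji}^2\mu_i^2,\qquad\delta^2=\sum_is_{ji}^2\mu_i^2D_i^2=\sum_is_{ji}^2|\Delta_z\phi_i(x)|^2 .
\]
Given the scales, the previous layer and the bias of $j$, the increment $\Delta_zg_j(x)$ is a centered Gaussian with standard deviation $\delta$. One of $g_j(x)$ and $g_j(x+z)$ is a Gaussian with standard deviation at least $v/2$. By \eqref{eq:ratio},
\[
 \E_sD_j\lesssim\Lambda^2\bigl(h+\E_s(\delta/v)\bigr).
\]

Let $i_*$ maximize $s_{ji}$, and let $I$ consist of $i_*$ and of all $i$ with $s_{ji}\rho_i>h$. Then $\#I\le X_j+1$, and all neurons in $I$ are good. With $\delta_0^2=\sum_{i\notin I}s_{ji}^2|\Delta_z\phi_i(x)|^2\le v^2$, we have
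\begin{equation}\label{eq:split}
 \frac\delta v\le\sum_{i\in I}D_i+\Bigl(1\wedge\frac{\delta_0}{s_{ji_*}|\phi_{i_*}(x)|}\Bigr).
\end{equation}
The sum has conditional expectation $\lessapprox h\vartheta(x)$ by the induction hypothesis. For the last term, \eqref{eq:first} gives $\E_s\delta_0^2\lesssim\sum_{i\notin I}s_{ji}^2\rho_i^2\le h^2X_j$. The bias of $i_*$ has a bounded density, and it is independent of $\delta_0$ and of the other terms of $g_{i_*}(x)$. Since $|\tanh y|\ge\frac12(1\wedge|y|)$, \eqref{eq:anti} bounds the conditional expectation of the last term in \eqref{eq:split} by
\[
 C\Lambda\bigl(h+\E_s\delta_0/s_{ji_*}\bigr)\lessapprox h.
\]
This proves \eqref{eq:relative}.

\smallskip
\emph{Step 4: second differences.} For $\phi=\tanh g$ we have the pointwise inequality
\begin{equation}\label{eq:chain}
 |\Delta_z^2\phi|\le|\Delta_z^2g|+C\,(1\wedge|\Delta_zg|)\,\bigl(|\Delta_z\phi|+|\Delta_{-z}\phi|\bigr).
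\end{equation}
Indeed, let $b=\Delta_zg(x)$. The inequality is trivial if $|b|>1$. Otherwise replace $g(x-z)$ by $g(x)-b$, which changes $\phi(x-z)$ by at most $|\Delta^2_zg(x)|$. Because $|\tanh''|\le2\tanh'$, the function $\tanh'$ varies by a bounded factor on $[g(x)-1,g(x)+1]$. The remaining second difference is therefore $\lesssim b^2\tanh'(g(x))\lesssim|b|\,|\Delta_z\phi(x)|$.

By \eqref{eq:first} with $p=3\Lambda$ and Markov's inequality, $1\wedge|\Delta_zg_j(x)|\lessapprox\rho_j$ outside an event of conditional probability $h^3$. Also $|\Delta_{\pm z}\phi_j(x)|^2\le4D_j(x,\pm z)$. So for good $j$, \eqref{eq:relative} shows that the last term of \eqref{eq:chain} has conditional second moment $\lessapprox\rho_j^2h\vartheta(x)+h^3$.

Define $\eps_j=4$ if $j$ is not good, and otherwise
\[
 \eps_j=4\wedge\Bigl(\sum_is_{ji}^2\eps_i^2\Bigr)^{1/2}+\Lambda^Ch^{1/2}(\rho_j+h),
\]
with $\eps_i=0$ for the input coordinates. We have $\|\Delta_z^2g_j(x)\|_2^2=\sum_is_{ji}^2\|\Delta_z^2\phi_i(x)\|_2^2$, $|\Delta_z^2\phi_j|\le4$ and $\vartheta\ge1$. Hence, by induction,
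\begin{equation}\label{eq:second}
 \|\Delta_z^2\phi_j(x)\|_2\le\eps_j\,\vartheta(x)^{1/2}\qquad\text{for all }j .
\end{equation}
From \eqref{eq:omega}, \eqref{eq:rho} and \eqref{eq:bad} we get
\[
 \E\bigl[\langle\eps^\alpha\rangle_\ell\one_{\cE_{\ell-1}}\bigr]\lesssim\omega\Bigl(\E\bigl[\langle\eps^\alpha\rangle_{\ell-1}\one_{\cE_{\ell-1}}\bigr]\Bigr)+\Lambda^Ch^{3\alpha/2}+h^3 .
\]
The events $\cE_\ell$ decrease, so another induction yields $\E[\langle\eps^\alpha\rangle_\ell\one_{\cE_L}]\lessapprox h^{3\alpha/2}$ for all $\ell\le L$.

Finally, $\eta_h$ and $\nabla^2\eta_h$ are even and have integrals $1$ and $0$. Thus
\[
 \eta_h*\phi-\phi=\frac12\int\eta_h(z)\Delta_z^2\phi\,\ud z,\qquad\nabla^2(\eta_h*\phi)=\frac12\int\nabla^2\eta_h(z)\Delta_z^2\phi\,\ud z .
\]
By the second order Poincar\'e inequality on each cube,
\[
 \|\phi-P_h\phi\|^2\lesssim\|\phi-\eta_h*\phi\|^2+h^4\|\nabla^2(\eta_h*\phi)\|^2\lesssim h^{-d}\int_{|z|\le h}\|\Delta_z^2\phi\|^2\,\ud z .
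\]
Together with \eqref{eq:second}, this gives $\E_s\|\phi_j-P_h\phi_j\|^\alpha\lesssim\Lambda\eps_j^\alpha$. Markov's inequality on $\cE_L$ completes the proof.
\end{proof}

The next lemma converts \eqref{eq:regularity} into a small ball estimate. Duality arguments of this kind are standard for stable measures; compare \cite{LL,ALL}.

\begin{lemma}\label{le:smallball}
Let $\phi_1,\dots,\phi_H\colon\U\to[-1,1]$ be deterministic and measurable. Let $Z=\sum_{i\in I}w_i\phi_i$, where $I\subset\{1,\dots,H\}$ and the $w_i\sim\stable{\sigma_vH^{-1/\alpha}}$ are independent. Let $P$ be an orthogonal projection of rank $M\ge1$, let $\lambda\ge1$, and suppose that
\[
 F\ge C\Bigl(M\log(2\lambda M)+\frac{\lambda^\alpha}H\sum_{i=1}^H\|\phi_i-P\phi_i\|^\alpha\Bigr)
\]
with a large enough constant $C$. Then $\P(\|Z\|\le2\sqrt F/\lambda)\ge e^{-2F}$.
\end{lemma}

\begin{proof}
Let $V$ be an independent white noise on $L^2(\U)$. Then
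\[
 \E e^{-\lambda^2\|Z\|^2/2}=\E e^{i\lambda V(Z)}=\E\exp\Bigl(-\frac{\sigma_v^\alpha\lambda^\alpha}H\sum_{i\in I}|V(\phi_i)|^\alpha\Bigr).
\]
Restrict the last expectation to the event that the $M$ coordinates of $V$ in an orthonormal basis of the range of $P$ have modulus at most $1/(\lambda\sqrt M)$. This event has probability at least $(c/(\lambda\sqrt M))^M$ and is independent of the variables $V(\phi_i-P\phi_i)$. On it, $\lambda|V(P\phi_i)|\le2^{d/2}$. Jensen's inequality now gives $\E e^{-\lambda^2\|Z\|^2/2}\ge e^{-F}$. As $F\ge1$, we conclude that $\P(\lambda^2\|Z\|^2/2\le2F)\ge e^{-F}-e^{-2F}\ge e^{-2F}$.
\end{proof}

To reach infinite width we use the following $L^2$ version of the convergence theorem in \cite{Soto}. We need it for all $\alpha\in(0,2)$, so a short proof is included in Appendix \ref{ap:aux}.

\begin{lemma}\label{le:limit}
$\Pi^{\bH}\to\Pi^\infty$ weakly on $L^2(\U)$ as $\min_\ell H_\ell\to\infty$.
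\end{lemma}

\section{Prior mass around piecewise polynomials}\label{se:mass}

In this section $L\ge2$. If $L=2$, the polynomials $P_k$ in the definition of $\Sigma_N$ are understood to be constant.

\begin{proposition}\label{pr:mass}
Let $n$ be large, let $\Pi=\Pi^\infty$ or $\Pi=\Pi^{\bH}$ with $\min_\ell H_\ell\ge n^{2L+3}$, and let $f_*\in\Sigma_N$.
\begin{enumerate}[(i)]
\item If $n^{1/(2r_*+1)}\le N\le n$, then
\[
 \Pi\bigl(\|f-f_*\|_{-t}\le N^{-r_*}(\log n)^C\bigr)\ge\exp\bigl(-N(\log n)^C\bigr).
\]
\item If $1\le N\le n$, then, uniformly over $\sigma_v\in[n^{-2},2n^{-2}]$,
\[
 \Pi\bigl(\|f-f_*\|\le n^{-1}(\log n)^C\bigr)\ge\exp\bigl(-N(\log n)^C\bigr).
\]
\end{enumerate}
\end{proposition}

As in \cite{CE}, we use the fact that heavy tails make a large weight cheap. Two further points arise at unbounded width. First, prescribing a weight between two given neurons costs about $\log H_\ell$. This is repaid by the number of possible positions if every prescribed weight brings a new neuron, so our subnetwork will be a tree. Second, suppressing the random field at one neuron is expensive. All but $O(\log n)$ of our neurons will therefore be saturated or lie in the first layer, and will not feel these fields.

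A \emph{tree network} is a rooted tree whose root has level $L+1$, and in which the children of a node of level $\ell\ge2$ have level $\ell-1$. Each node has a bias, each node other than the root has a weight towards its parent, and each node of level $1$ has a vector of input weights. It is evaluated as in \eqref{eq:network}, except that a \emph{disturbance} $Z_\nu(x)$ is added to the pre-activation of each node $\nu$ of level at least $2$. A number is called \emph{moderate} if its modulus is at most $\exp((\log n)^C)$. The following lemma is deterministic, and is proved in Appendix \ref{ap:aux}.

\begin{lemma}\label{le:tree}
Fix $K\ge1$. Let $n$ be large, $N\le n$ and $f_*\in\Sigma_N$, and let $S'_1,\dots,S'_M$ be cells with $M\le KN$. Then there exist
\begin{itemize}
\item a tree network with $\lessapprox N$ nodes and moderate parameters, in which the moduli of the bias and the incoming weights of the root sum to at most $n^2$, and the root has $M$ \emph{spare} children of weight zero;
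\item a set $\cA$ of $O(\log n)$ nodes of level at least $2$, containing the root;
\item a set $E\subset\U$ with $m_d(E)\le n^{-K}$, and a number $\delta_0\in(0,n^{-K})$ with $1/\delta_0$ moderate,
\end{itemize}
with the following property. Suppose that $x\in\U\setminus E$, that $|Z_\nu(x)|\le n^K$ for all $\nu\notin\cA$, and that each parameter is changed by at most $\delta_0$. Then the output at $x$ differs from $f_*(x)$ by at most
\[
 n^{-K}+C\sum_{\nu\in\cA}|Z_\nu(x)|,
\]
and the output of the $k$th spare child differs from $2\cdot\one_{S_k'}(x)-1$ by at most $n^{-K}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:mass}]
The events in question are closed in $L^2(\U)$. By Lemma \ref{le:limit} and the portmanteau theorem, it suffices to treat finite widths. We begin with (i).

Put $h=2/\lceil N^{1/d}\rceil$, so that $h\ge1/n$ and $\Lambda\approx\log n$. Fix an integer $q\ge t\vee1$ and divide each cube of the $h$-grid into $q^d$ equal subcubes. Apply Lemma \ref{le:tree} with these subcubes as $S'_1,\dots,S'_M$, and with a large constant $K$. For a vector $c\in[-n,n]^M$, to be chosen in Step 3, we give the $k$th spare child the weight $-c_k/2$ and subtract $\frac12\sum_kc_k$ from the bias of the root. Let $S$ be the number of nodes.

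\smallskip
\emph{Step 1: planting the tree.} To each node $\nu$ of level $\ell\le L$ assign a block $I_\nu$ of $\lfloor H_\ell/S\rfloor$ neurons in layer $\ell$, the blocks being disjoint. A placement $\pi$ chooses one neuron $\pi(\nu)$ in each block, and sends the root to the output neuron. Let $A_\pi$ be the event that every parameter of the tree is matched within $\delta_0$ by the corresponding parameter of the network.

We have $\P(A_\pi)=p_0\prod_\nu p_\nu$. Here $p_0$ accounts for the bias of the root, and the product is over the other nodes. The factor $p_\nu$ accounts for the bias of $\nu$, its weight towards its parent, and its input weights if it has any. By \eqref{eq:density}, both $p_0$ and $\mu_\nu:=p_\nu\#I_\nu$ are at least $\exp(-(\log n)^C)$, whatever the widths.

Let $\mathcal N=\sum_\pi\one_{A_\pi}$, so that $\E\mathcal N=p_0\prod_\nu\mu_\nu$. Different nodes constrain different network parameters, and so do two different positions of the same node. Thus
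\[
 \P(A_\pi\cap A_{\pi'})\le p_0\prod_{\pi(\nu)=\pi'(\nu)}p_\nu\prod_{\pi(\nu)\ne\pi'(\nu)}p_\nu^2,
 \qquad\text{and so}\qquad\E\mathcal N^2\le p_0\prod_\nu(\mu_\nu+\mu_\nu^2).
\]
Let $\mathcal F$ be an event determined by the function $f=f^{\bH}$. Since $f$ is invariant under relabeling of the neurons, $\P(\mathcal F\mid A_\pi)$ does not depend on $\pi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:plant}
 \P(\mathcal F)\ge\frac{(\E[\mathcal N\one_{\mathcal F}])^2}{\E\mathcal N^2}\ge\P(\mathcal F\mid A_\pi)^2\,p_0\prod_\nu\frac{\mu_\nu}{1+\mu_\nu}\ge\P(\mathcal F\mid A_\pi)^2\,e^{-N(\log n)^C}.
\end{equation}

\smallskip
\emph{Step 2: suppressing the disturbances.} Fix $\pi$ and identify the nodes with their neurons. These neurons evaluate the tree network with the disturbances
\[
 Z_\nu=\sum_{i\text{ not a child of }\nu}w_{\nu i}\phi_i .
\]
The weights in these sums are not affected by conditioning on $A_\pi$.

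Let $\lambda=N^{1/\alpha}h^{-3/2}$. Choose $F=N(\log n)^C$ so large that the hypothesis of Lemma \ref{le:smallball}, with $P=P_h$, follows from \eqref{eq:regularity}. Put
\[
 \eps_0=2\sqrt F/\lambda\lessapprox N^{1/2-1/\alpha}h^{3/2}.
\]
We define a probability measure $\Q$ by sampling the network layer by layer as under $\P(\cdot\mid A_\pi)$, with one change. For $\nu\in\cA$, if the event $\{\|Z_\nu\|\le\eps_0\}$ has probability at least $e^{-2F}$ given the lower layers, we sample the weights in $Z_\nu$ conditionally on that event. Then
\begin{equation}\label{eq:Q}
 \Q\le e^{2F\#\cA}\,\P(\cdot\mid A_\pi).
\end{equation}

Under $\Q$ we have a modified network whose exceptional neurons are the nodes of the tree. Their proportion in each layer is at most $n^{-2L-1}\le h^{2L+1}$. By Proposition \ref{pr:regularity} and Lemma \ref{le:smallball}, with $\Q$-probability at least $9/10$,
\begin{equation}\label{eq:success1}
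 \|Z_\nu\|\le\eps_0\qquad\text{for all }\nu\in\cA .
\end{equation}

Let $E'$ be the union of $E$ and the set of points where $|Z_\nu|>n^K$ for some $\nu\notin\cA$. For such $\nu$, the variable $Z_\nu(x)$ is, given the lower layers, stable with scale at most $\sigma_v$. Therefore $\E_\Q m_d(E')\lesssim n^{-K}+n^{2-\alpha K}$. With $\Q$-probability at least $9/10$ we thus have
\begin{equation}\label{eq:success2}
 m_d(E')\le n^{3-\alpha K/2}.
\end{equation}

Let $f^\circ$ be the function obtained from $f$ by resetting the bias of the root, and the weights of its children, to the exact values in Lemma \ref{le:tree}. Put $u=f^\circ-f_*$. The joint law of $u$, the hidden neurons and the disturbances under $\Q$ does not depend on $c$. Off $E'$ we bound $u$ by Lemma \ref{le:tree}, and on $E'$ we use $|u|\le Cn^2+|Z_{\mathrm{root}}|$. If $K$ is large enough, \eqref{eq:success1} and \eqref{eq:success2} imply
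\begin{equation}\label{eq:u}
 \|u\|\lessapprox\eps_0 .
\end{equation}

\smallskip
\emph{Step 3: removing the low frequencies.} Consider polynomials of degree less than $q$ in each variable. Such a polynomial is determined by its integrals over the $q^d$ subcubes of a cube. Hence there is a step function $\bar u=\sum_k\bar u_k\one_{S'_k}$, depending linearly on $u$, such that $u-\bar u$ is orthogonal to these polynomials on each cube of the $h$-grid. By scaling, $\|\bar u\|\lesssim\|u\|$.

Any $\psi\in H^t(\R^d)$ lies within $Ch^t\|\psi\|_{H^t}$ of the corresponding piecewise polynomials in $L^2(\U)$, by the Bramble--Hilbert lemma and interpolation. By duality, \eqref{eq:u} gives
\[
 \|u-\bar u\|_{-t}\lesssim h^t\|u\|\lessapprox N^{-r_*}.
\]
It also gives $|\bar u_k|\le n/2$. Round each $\bar u_k$ to a multiple of $n^{-K}$. The rounded vector has at most $\exp(CN\log n)$ possible values. We can therefore choose a deterministic $c$ such that, with $\Q$-probability at least $\frac45\exp(-CN\log n)$, both \eqref{eq:success1} and \eqref{eq:success2} hold and the rounded vector equals $c$. On this event, write
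\[
 f-f_*=(u-\bar u)+\Bigl(\bar u-\sum_kc_k\one_{S'_k}\Bigr)+\Bigl(f-f^\circ+\sum_kc_k\one_{S'_k}\Bigr).
\]
The second term is bounded by $n^{-K}$. The third is $O(n^{2-K})$ off $E'$, by the property of the spare children, and $O(n^2)$ on $E'$. For large $K$ we conclude that $\|f-f_*\|_{-t}\lessapprox N^{-r_*}$. Part (i) now follows from \eqref{eq:Q} and \eqref{eq:plant}.

\smallskip
For (ii) we use no spare children and take $\Q=\P(\cdot\mid A_\pi)$. Step 1 is unchanged, because $1/\sigma_v$ is moderate, and so is \eqref{eq:success2}. Conditioning on the random scales and using \eqref{eq:count}, we find
\[
 \Q(\|Z_\nu\|>1/n)\le\E\Bigl(1\wedge2^dn^2\sum_is_{\nu i}^2\Bigr)\lesssim n^{-\alpha}.
\]
So \eqref{eq:success1} holds with $\eps_0=1/n$ and probability at least $9/10$. The claim follows from \eqref{eq:u}, the bound $|f-f^\circ|\le n^2\delta_0$ and \eqref{eq:plant}.
\end{proof}

\section{Anti-concentration for deep and shallow architectures}\label{se:upper}

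\subsection{Two or more hidden layers}

Fix $\psi\in C_c^\infty((0,1)^d)$ with $\int\psi=0$ and $\int\psi^2=1$. Let $\psi_1,\dots,\psi_N$, where $N=(2/h)^d$, be its $L^2$-normalized copies on the cubes of the $h$-grid. Put $Tf=(\int f\psi_k)_k\in\R^N$. For $c\in\R^N$ and $\varsigma\ge0$, the function $\psi_c=\sum_kc_k\psi_k$ satisfies
\begin{equation}\label{eq:bernstein}
 \|\psi_c\|=|c|,\qquad\|\psi_c\|_{H^\varsigma}\lesssim h^{-\varsigma}|c| .
\end{equation}
This is clear for integer $\varsigma$, and follows by interpolation in general. Consequently $|Tf|\le\|f\|$ and $h^t|Tf|\lesssim\|f\|_{-t}$.

\begin{proposition}\label{pr:deep}
For $L\ge2$,
\[
 \sup_{y\in\R^N}\Pi^\infty\bigl(h^t|Tf-y|\le cN^{-r_*}\Lambda^{-L}\bigr)\le Ce^{-cN}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: straight edges are far from small subspaces.} Let $\chi(x)=\sgn(u\cdot x+a)$, where $(u,a)$ has the law of the parameters of a first-layer neuron. Then $\chi(x)=\sgn(\theta\cdot x-b)$, where $(\theta,b)$ has a density that is bounded below on $S^{d-1}\times[-\sqrt d,\sqrt d]$.

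The function $b\mapsto\int\sgn(\theta\cdot x-b)\psi_c(x)\,\ud x$ vanishes for $|b|>\sqrt d$. Its Fourier transform has modulus $2|\widehat{\psi_c}(\lambda\theta)|/|\lambda|$. By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{eq:bernstein},
\begin{equation}\label{eq:cov}
 \E(c\cdot T\chi)^2\gtrsim\int_{\R^d}\frac{|\widehat{\psi_c}(\xi)|^2}{|\xi|^{d+1}}\,\ud\xi\gtrsim\frac{\|\psi_c\|^4}{\|\psi_c\|^2_{H^{(d+1)/2}}}\gtrsim h^{d+1}|c|^2 .
\end{equation}
Let $V\subset\R^N$ be a subspace of dimension at most $N/2$. Summing \eqref{eq:cov} over an orthonormal basis of $V^\perp$ gives $\E\dist(T\chi,V)^2\gtrsim h$. On the other hand $|T\chi|^2\lesssim h$, since only the $O(h^{1-d})$ cubes that meet the hyperplane contribute. Hence, for some $c_1>0$ independent of $V$ and $h$,
\begin{equation}\label{eq:far}
 \P\bigl(\dist(T\chi,V)\ge2c_1h^{1/2}\bigr)\ge c_1 .
\end{equation}

\smallskip
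\emph{Step 2: a neuron is often close to a straight edge.} Let $\phi=\tanh g^{(L)}$. Following the first term of each series \eqref{eq:lepage} downwards, we can write
\[
 g^{(\ell+1)}=w_\ell\tanh g^{(\ell)}+Z_\ell\quad(1\le\ell<L),\qquad g^{(1)}(x)=u\cdot x+a .
\]
Put $R_1=4\Lambda^2/h$ and $R_\ell=4\Lambda$ for $\ell\ge2$. Let $\mathcal B$ be the event that, for each $\ell<L$, the series defining $g^{(\ell+1)}$ has $s_1\ge R_\ell$, $\xi_1\ge1$, $\sum_{i\ge2}s_i^2\le1$, and a bias of modulus at most $1$. The Poisson points $s_i$ in $(0,1]$, $(1,R_\ell)$ and $[R_\ell,\infty)$ are independent, so
\[
 \P(\mathcal B)\gtrsim\prod_{\ell<L}R_\ell^{-\alpha}\approx h^\alpha\Lambda^{-\alpha L}.
\]
Moreover, $\mathcal B$ is independent of $(u,a)$.

Suppose that $\mathcal B$ holds, that $|u\cdot x+a|\ge h/\Lambda$, and that $|Z_\ell(x)|\le\Lambda$ for all $\ell$. Then inductively $\chi(x)g^{(\ell)}(x)\ge\Lambda$ for $2\le\ell\le L$, and so $|\phi(x)-\chi(x)|\le2h^2$. The condition on $u\cdot x+a$ fails with probability $O(h/\Lambda)$. Given $\mathcal B$, each $Z_\ell(x)$ is a mixture of Gaussians whose means and variances are at most $1$ in modulus, so $\P(|Z_\ell(x)|>\Lambda\mid\mathcal B)\le h^2$. Thus $\E[\|\phi-\chi\|^2\mid\mathcal B]\lesssim h/\Lambda$. By \eqref{eq:far} and Markov's inequality,
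\begin{equation}\label{eq:far2}
 \P\bigl(\dist(T\phi,V)\ge c_1h^{1/2}\bigr)\ge p:=c\,h^\alpha\Lambda^{-\alpha L}
\end{equation}
for every subspace $V$ of dimension at most $N/2$.

\smallskip
\emph{Step 3: the output layer.} Write $f^\infty=a+\sum_is_i\xi_i\phi_i$ as in \eqref{eq:lepage}, and put $M=\lceil2N/p\rceil$ and $N'=\lfloor N/2\rfloor$. Go through $i=1,\dots,M$, and select $i$ if $T\phi_i$ is at distance at least $c_1h^{1/2}$ from the span of the vectors already selected. Stop after $N'$ selections. By \eqref{eq:far2} and Chernoff's bound, outside an event of probability $Ce^{-cN}$ we make $N'$ selections and have $\Gamma_M\le2M$.

On this event, condition on everything except the selected $\xi_i$. By the Gram--Schmidt process, the selected vectors $s_iT\phi_i$ span a parallelepiped of volume at least $\varrho^{N'}$, where $\varrho=cM^{-1/\alpha}h^{1/2}$. So $Tf^\infty$ is Gaussian on an $N'$-dimensional affine subspace, with density at most $(2\pi\varrho^2)^{-N'/2}$. A ball of radius $\eps$ in $\R^{N'}$ has volume at most $(2\pi e\eps^2/N')^{N'/2}$. Hence every ball of radius
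\[
 \eps=\sqrt{N'}\varrho/e\approx N^{1/2-1/\alpha}h^{3/2}\Lambda^{-L}
\]
has conditional probability at most $e^{-N'/2}$. Since $h^t\eps\approx N^{-r_*}\Lambda^{-L}$, the proof is complete.
\end{proof}

\begin{remark}\label{re:gauss}
Inequality \eqref{eq:cov} also gives the classical lower bound for Gaussian priors in denoising. Their posterior means, tempered or not, have the form $b+AY$ with a Hilbert--Schmidt operator $A$. Let $(\lambda_k,e_k)$ be the eigenpairs of the covariance operator of the symmetric random function $\chi$. The risk averaged over $f_0=\chi$ is at least
\[
 \sum_k\Bigl(\lambda_k\|Ae_k-e_k\|^2+\frac1n\|Ae_k\|^2\Bigr)\ge\frac12\sum_k\Bigl(\lambda_k\wedge\frac1n\Bigr).
\]
By \eqref{eq:cov} with $h^{d+1}\approx1/n$, this is $\gtrsim n^{-1/(d+1)}$.
\end{remark}

\subsection{One hidden layer}

A shallow network is a sum of ridge functions, and ridge functions approximate radial functions poorly. This phenomenon, and its analysis by orthogonal polynomials on the disc, are due to Oskolkov \cite{Osk}. We need a version that allows infinitely many small neurons.

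\begin{proposition}\label{pr:shallow}
Let $L=1$ and $d=2$, let the width be finite or infinite, and let $f_0=\one_{\{|x|^2<1/2\}}$. For every large $K\in\N$ there is a linear map $T\colon L^2(\U)\to\R^{4K+2}$ of norm at most $1$ such that
\[
 \Pi\bigl(|T(f-f_0)|\le cK^{-1/2}\bigr)\le3e^{-cK}.
\]
\end{proposition}

\begin{proof}
Let $Z_{j,k}$, with $|k|\le j$ and $j-k$ even, be the orthonormal complex Zernike polynomials on the unit disc, extended by zero. We use three classical facts; see \cite{Cor} for the last one.
\begin{itemize}
\item $Z_{j,k}$ is orthogonal to all polynomials of degree less than $j$.
\item $Z_{2l,0}(x)=\sqrt{(2l+1)/\pi}\,P_l(2|x|^2-1)$, where $P_l$ is the Legendre polynomial.
\item The integral of $Z_{j,k}$ over the line $\{x_1\cos\theta+x_2\sin\theta=b\}$ equals $c_j\sqrt{1-b^2}\,U_j(b)e^{ik\theta}$ for $|b|\le1$, where $U_j$ is the Chebyshev polynomial of the second kind and $c_j$ does not depend on $k$.
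\end{itemize}

Expand $f_0=\sum_lb_lZ_{2l,0}$. For $l\ge1$ we have $\int_{-1}^0P_l=(P_{l+1}(0)-P_{l-1}(0))/(2l+1)$, and $(-1)^lP_{2l}(0)\approx l^{-1/2}$. Hence $|b_l|\approx1/l$ for odd $l$, and $b_l=0$ for even $l>0$. It follows that
\[
 \zeta:=\Bigl(\sum_{l\ge K}b_l^2\Bigr)^{1/2}\approx K^{-1/2}.
\]
Let $Tf\in\mathbb C^{2K+1}=\R^{4K+2}$ list the inner products of $f$ with the orthonormal functions $\zeta^{-1}\sum_{l\ge K}b_lZ_{2l,2k}$, $|k|\le K$. Then $Tf_0=\zeta e_0$, where $e_0$ is the coordinate vector with index $0$. The map $T$ annihilates polynomials of degree less than $2K$. It sends a ridge function with direction angle $\theta$ to a multiple of $(e^{-2ik\theta})_{|k|\le K}$.

Let $y$ be a linear combination of at most $K/2$ such vectors. The Toeplitz matrix $\mathsf Y=(y_{k-k'})_{0\le k,k'\le K}$ then has rank at most $K/2$. Therefore
\[
 (K+1)|e_0-y|^2\ge\|\mathrm{Id}-\mathsf Y\|_{\mathrm{HS}}^2\ge K+1-K/2 .
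\]
Applying this to $y/\zeta$ gives
\begin{equation}\label{eq:toeplitz}
 |Tf_0-y|\ge\zeta/\sqrt2 .
\end{equation}

Now $Tf=\sum_is_i\xi_iT\phi_i$ with $\phi_i(x)=\tanh(u_i\cdot x+a_i)$. Jackson's theorem in one variable gives $|T\phi_i|\lesssim1\wedge(|u_i|/K)$, so $\E|T\phi_i|^\alpha\lesssim K^{-\alpha}\log K$. By \eqref{eq:count}, or by Campbell's formula at infinite width, the variable
\[
 X=\sum_i\bigl(1\wedge s_i|T\phi_i|K/\zeta\bigr)^2
\]
has mean $O(K^{\alpha/2}\log K)=o(K)$. In both cases $\E e^X\le\exp((e-1)\E X)$, so $\P(X>K/2)\le e^{-K/4}$.

Condition on the $s_i$ and $\phi_i$, and suppose that $X\le K/2$. At most $K/2$ terms of $Tf$ have $s_i|T\phi_i|\ge\zeta/K$, and \eqref{eq:toeplitz} applies to their sum. The other terms add up to a centered Gaussian vector $G$ with $\E|G|^2\le\zeta^2/(2K)$. Thus $\P(|G|>\zeta/5)\le2e^{-cK}$. When $|G|\le\zeta/5$ we have $|T(f-f_0)|>\zeta/2$.
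\end{proof}

\section{Bayesian posterior analysis}\label{se:bayes}

We now pass from prior probabilities to risks. Let $\Pi$ be any prior on $L^2(\U)$, and write $e=e(f)=\G(f)-\G(f_0)$. Let $\cK_n$ be the Kullback--Leibler divergence of the law of the data \eqref{eq:data} with respect to their marginal law under $\Pi$. Put
\[
 \Phi_n=\inf_{\eps>0}\Bigl\{\frac{n\eps^2}2-\log\Pi(|e|\le\eps)\Bigr\}.
\]

\begin{proposition}\label{pr:info}
Let $n>0$ and $\kappa\in(0,1)$.
\begin{enumerate}[(i)]
\item $\cK_n\le\Phi_n$ and $\kappa(1-\kappa)\,n\,\cR^\kappa_n\le2\Phi_n$.
\item $2\cK_n/n=\overline{\cM}_n\le\overline{\cR}{}^\kappa_n$.
\item For a finite nonempty set $\Psi$ of unit vectors in $\Y$,
\[
 \E\int\max_{\psi\in\Psi}\langle e,\psi\rangle^2\,\Pi_n^1(\ud f\mid Y)\le\frac{16}n\bigl(\cK_n+\log(2\#\Psi)\bigr).
\]
\item If $T\colon\Y\to\R^N$ is linear of norm at most $1$ and $\Pi(|Te|\le4\sqrt{N/n})\le p$, then
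\[
 \cK_n\ge-\tfrac34\log(p+e^{-N/2})-\log2 .
\]
\end{enumerate}
\end{proposition}

\begin{remark}
These arguments are standard. Part (i) goes back to \cite{YB,Zhang,BPY}, and the identity in (ii) is the mismatched estimation formula of \cite{Wei}. We give the proofs because our priors have no second moment, and possibly no first.
\end{remark}

\begin{proof}
Realize the noise at all levels by a cylindrical Brownian motion $(W_\tau)_{\tau\ge0}$ on $\Y$. The likelihood ratio of $f$ to $f_0$ at precision $\tau$ is $\mathcal L_\tau=\exp(\langle W_\tau,e\rangle-\tau|e|^2/2)$. Put $Z^\kappa_\tau=\int\mathcal L_\tau^\kappa\,\ud\Pi$ and $Z_\tau=Z^1_\tau$, so that $\cK_n=-\E\log Z_n$.

(i) Restricting the integral to $\{|e|\le\eps\}$ and using Jensen's inequality, we get $-\E\log Z_n^\kappa\le\Phi_n$ for every $\kappa\in(0,1]$. Let $b=\kappa(1-\kappa)n/2$, so that $\E\mathcal L_n^\kappa=\exp(-b|e|^2)$. By Jensen's inequality again,
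\[
 b\int|e|^2\,\ud\Pi_n^\kappa\le\log\int\exp(b|e|^2)\,\mathcal L_n^\kappa\,\ud\Pi-\log Z_n^\kappa .
\]
The first term on the right has nonpositive expectation.

(ii) For a unit vector $\psi$, the conditional expectation of $|\langle e,\psi\rangle|\mathcal L_\tau$ given $\langle W_\tau,\psi\rangle$ is a bounded function of $f$. So the coordinates of $\widehat\G_\tau$ exist almost surely for each $\tau>0$.

The process $Z$ is a strictly positive Brownian martingale. Hence $\ud Z_\tau=Z_\tau\langle v_\tau,\ud W_\tau\rangle$ for some $v$ with $\int_0^n|v_\tau|^2\,\ud\tau<\infty$ almost surely. The truncated martingale $\int_{|e|\le M}\mathcal L_\tau\,\ud\Pi$ has the integrand $\int_{|e|\le M}e\,\mathcal L_\tau\,\ud\Pi$. As $M\to\infty$ it converges to $Z$ uniformly in probability, by Doob's inequality. The integrands therefore converge in $L^2(0,n;\Y)$ in probability. Thus $v_\tau=\widehat\G_\tau-\G(f_0)$ almost everywhere.

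Let $\tau_k$ be the minimum of $n$ and the time at which $\int_0^\tau|v|^2$ reaches $k$. It\^o's formula and Jensen's inequality give
\[
 \tfrac12\E\int_0^{\tau_k}|v_\tau|^2\,\ud\tau=-\E\log Z_{\tau_k}\le\cK_n<\infty .
\]
So $v$ is square integrable, and It\^o's formula on $[0,n]$ yields $2\cK_n=n\overline{\cM}_n$.

For the inequality, suppose first that $|e|$ is bounded. With $v_\tau^\kappa=\int e\,\ud\Pi_\tau^\kappa$, It\^o's formula gives
\[
 -\E\log Z_n^\kappa=\int_0^n\Bigl(\frac{\kappa(1-\kappa)}2\cR_\tau^\kappa+\frac{\kappa^2}2\E|v_\tau^\kappa|^2\Bigr)\ud\tau\le\frac{\kappa n}2\,\overline{\cR}{}^\kappa_n .
\]
The left-hand side is at least $\kappa\cK_n$, because $Z_n^\kappa\le(Z_n)^\kappa$. In general, apply this to $\Pi$ conditioned on $\{|e|\le M\}$. The conditioning does not increase $\cR^\kappa_\tau$, and it lowers $\cK_n$ by at most $-\log\Pi(|e|\le M)$. Let $M\to\infty$.

(iii) Let $\Q$ be the law of $(Y,f)$ when $Y$ follows \eqref{eq:data} and $f$ is drawn from the ordinary posterior. Let $\P'$ be their joint law in the Bayesian model. The divergence of $\Q$ with respect to $\P'$ is $\cK_n$. The variable $X(f)=n\max_\psi\langle Y-\G(f),\psi\rangle^2$ satisfies $\E_{\P'}\exp(X(f)/4)\le\sqrt2\,\#\Psi$. By the entropy inequality,
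\[
 \E_\Q X(f)\le4\bigl(\cK_n+\log(2\#\Psi)\bigr).
\]
Likewise $\E_\Q X(f_0)\le4\log(2\#\Psi)$. Finally, $n\max_\psi\langle e,\psi\rangle^2\le2X(f)+2X(f_0)$.

(iv) The event $\mathcal F=\{|T(Y-\G(f_0))|\le2\sqrt{N/n}\}$ has probability at least $3/4$ under \eqref{eq:data}. Since $\P(|TW|>2\sqrt N)\le e^{-N/2}$, its marginal probability under $\Pi$ is at most $p+e^{-N/2}$. Apply the data processing inequality to $\one_{\mathcal F}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:oracle}]
Let $N\le n$ and $f_*\in\Sigma_N$. Put $N'=N\vee\lceil n^{1/(2r_*+1)}\rceil$. Then $f_*\in\Sigma_{N'}$ and $n(N')^{-2r_*}\le N'$. By Proposition \ref{pr:mass} (i) and \eqref{eq:forward},
\[
 \Phi_n\le n|\G(f_*)-\G(f_0)|^2+N'(\log n)^C .
\]
Hence $\Phi_n\le n\,\mathcal O_n(f_0)$, and parts (i) and (ii) follow from Proposition \ref{pr:info}.

Under the hyperprior, $\sigma_v\in[n^{-2},2n^{-2}]$ with probability at least $cn^{-2}$. Proposition \ref{pr:mass} (ii) then gives the same bound on $\Phi_n$ with $N$ in place of $N'$. This proves (iii).
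\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
By Proposition \ref{pr:info} (ii), it suffices to bound $\cK_n$ from below.

(i) Let $T$ be as in Proposition \ref{pr:deep}. Since $h^t|Tf|\lesssim|\G f|$, there is a linear map $T'\colon\Y\to\R^N$ of norm at most $1$ with $T'\G=c\,h^tT$. Choose $h$ so that $N$ is a sufficiently small constant multiple of $(n/(\log n)^{2L})^{1/(2r_*+1)}$, up to rounding. Proposition \ref{pr:deep} with $y=Tf_0$ then gives $\Pi^\infty(|T'e|\le4\sqrt{N/n})\le Ce^{-cN}$. By Proposition \ref{pr:info} (iv), $\cK_n\gtrsim N$ uniformly in $f_0$.

(ii) Take $K=\lfloor c\sqrt n\rfloor$ with a small $c$ in Proposition \ref{pr:shallow}. Then Proposition \ref{pr:info} (iv) gives $\cK_n\gtrsim\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:edges}]
Insert the approximations of Proposition \ref{pr:cartoon} (i) and (ii) into Theorem \ref{th:oracle}, with $N\approx n^{1/(2r+1)}$. This gives the upper bounds for $\cR_n^\kappa$ and $\overline{\cM}_n$, with or without the hyperprior.

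To bound $\overline{\cR}{}_n^\kappa$ we must also integrate over $\tau\le n_0$. From \eqref{eq:lepage} we have $\Pi^\infty(\|f\|>y)\lesssim y^{-\alpha}$. So $\Phi_\tau\lesssim\tau^{\alpha/(2+\alpha)}$ for $\tau\le n_0$, uniformly on $\cC^{\beta,\gamma}$. By Proposition \ref{pr:info} (i), $\int_0^{n_0}\cR_\tau^\kappa\,\ud\tau$ is bounded. Under the hyperprior we argue differently. The It\^o identity in the proof of Proposition \ref{pr:info} (ii), applied to $\Pi$ conditioned on $\{|e|\le M\}$, and monotone convergence as $M\to\infty$ give $\kappa(1-\kappa)\int_0^{n_0}\cR^\kappa_\tau\,\ud\tau\le2\Phi_{n_0}$. This too is bounded on $\cC^{\beta,\gamma}$.

Data with precision $\tau\le n$ can be simulated from data with precision $n$. Hence $\overline{\cM}_n$ is the risk of a randomized estimator, and Proposition \ref{pr:cartoon} (iii) applies to it. Together with Theorem \ref{th:lower} (i), this gives the lower bound in part (i). The minimax lower bound in Proposition \ref{pr:cartoon} (iii) is attained up to logarithms when $\alpha$ is small, so the stated criterion for optimality follows.

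For the second bound in (ii), we have $|\widehat\eta(\eps\xi)|^2\lesssim\eps^{-1}(1+|\xi|^2)^{-1/2}$. With Proposition \ref{pr:cartoon} (ii), this gives
\[
 \|\eta_\eps*(f\one_\U)-f_0\|^2\lesssim\eps^{-1}\|f-f_0\|_{-1/2}^2+\eps\approx\eps^{-1}|\G f-\G f_0|^2+\eps .
\]
Integrate this against the posterior. Optimality for $\alpha\le2/3$ follows from Proposition \ref{pr:cartoon} (iii).
\end{proof}

\appendix

\section{Properties of piecewise smooth functions}\label{ap:cartoon}

The following facts are well known for closely related classes \cite{KT,Don,CD,IF}. We verify them for the class \eqref{eq:cartoon}.

\begin{proposition}\label{pr:cartoon}
Let $d\ge2$, and let $m$ be large enough in terms of $d$, $\beta$, $\gamma$ and $B$.
\begin{enumerate}[(i)]
\item For $f_0\in\cC^{\beta,\gamma}$ and $N\ge2$ there is $f_*\in\Sigma_N$ with $\|f_0-f_*\|\lesssim N^{-\beta/d}+N^{-\gamma/(2d-2)}$.
\item If $d=2$ and $f_0\in\cC^{4,2}$, then also $\|f_0-f_*\|_{-1/2}\lesssim N^{-2}\sqrt{\log N}$. Moreover, $\|\eta_\eps*(f_0\one_\U)-f_0\|^2\lesssim\eps$.
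\item Every estimator has worst-case mean squared $L^2$ error $\gtrsim n^{-2\beta/(2\beta+d)}+n^{-\gamma/(\gamma+d-1)}$ on $\cC^{\beta,\gamma}$ if $\G=\mathrm{id}$, and $\gtrsim(n\log n)^{-2/5}$ on $\cC^{4,2}$ if $\G$ is the planar Radon transform.
\end{enumerate}
\end{proposition}

\begin{proof}
The gradients of the $\psi_{ji}$ are uniformly continuous. So there is $c>0$ such that on every cube of side $c$, either $|\psi_{ji}|\ge c$, or one partial derivative of $\psi_{ji}$ has modulus at least $c$ throughout. By Fubini's theorem, the set $E_\delta=\U\cap\bigcup_{j,i}\{|\psi_{ji}|\le\delta\}$ satisfies
\begin{equation}\label{eq:tube}
 m_d\bigl(\{y\in E_\delta:|y-x|\le\varrho\}\bigr)\lesssim\delta\varrho^{d-1}\qquad(x\in\R^d,\ \delta,\varrho>0).
\end{equation}
In particular, the zero sets meet $O(h^{1-d})$ cubes of the $h$-grid.

(i) Start from the dyadic cubes of side $h_1\approx N^{-1/d}$. Repeatedly subdivide those whose closure meets a zero set, down to side $h_2\approx N^{-1/(d-1)}$. With suitable constants, this produces at most $N$ cubes when $N$ is large. On each cube replace the $F_j$ by Taylor polynomials. Do the same with the $\psi_{ji}$ on the cubes that still meet a zero set; on the other cubes their signs are constant. The result $f_*$ belongs to $\Sigma_N$, and
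\[
 |f_0-f_*|\lesssim h_1^\beta+\one_{E_\delta}\quad\text{almost everywhere},\qquad\delta=Ch_2^\gamma .
\]
Since $m_d(E_\delta)\lesssim\delta$, the claim follows.

(ii) In the plane, the kernel of $(1-\Delta)^{-1/2}$ is positive and $O(|x-y|^{-1})$. Summing \eqref{eq:tube} over dyadic annuli, we find for $E\subset E_\delta$, $|u|\le\one_E$ and $\delta<1/2$ that
\begin{equation}\label{eq:thin}
 \|u\|_{-1/2}^2\lesssim m_2(E)\,\delta\log(1/\delta).
\end{equation}
Here $\delta\approx h_1^4\approx N^{-2}$, which gives the first claim. For the second, the mollification error is $O(\eps)$ at points whose distance from the zero sets and from $\partial\U$ exceeds $\eps$. It is bounded on the remaining set, which has measure $O(\eps)$.

(iii) The term $n^{-2\beta/(2\beta+d)}$ is the classical lower bound for H\"older balls. For the edges, place disjoint nonnegative smooth bumps $b_k$ of width $h$ and height $\delta=ch^\gamma$ on the $h$-grid of $(-1,1)^{d-1}$. The indicators of the sets
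\[
 \Bigl\{x_d<\sum_k\theta_kb_k(x_1,\dots,x_{d-1})\Bigr\},\qquad\theta_k\in\{0,1\},
\]
belong to $\cC^{\beta,\gamma}$. Changing one $\theta_k$ changes the function on a set of measure $\approx\delta h^{d-1}$. Assouad's lemma \cite[Section 2.7]{Tsy} gives a risk $\gtrsim\delta$, provided that such a change moves $\G(f_0)$ by $O(n^{-1/2})$. In denoising we can take $h^{\gamma+d-1}\approx1/n$. In tomography, \eqref{eq:thin} allows $h^5\log(1/h)\approx1/n$.
\end{proof}

\section{Auxiliary results}\label{ap:aux}

\begin{proof}[Proof of Lemma \ref{le:limit}]
Partition $\U$ into equal cubes of diameter at most $h$. Let $I_hf$ be the step function that agrees with $f$ at their centers. We use Step 1 of the proof of Proposition \ref{pr:regularity}, with no exceptional neurons. Conditionally on all random scales, including the scales $s_i$ of the output weights, \eqref{eq:first} gives
\[
 \E_s|f^{\bH}(x)-I_hf^{\bH}(x)|^2\lesssim\sum_is_i^2\rho_i^2,\qquad x\in\U .
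\]
By \eqref{eq:omega} and \eqref{eq:rho}, the right-hand side tends to $0$ in probability as $h\to0$, uniformly in $\bH$. So $I_hf^{\bH}\to f^{\bH}$ in probability, both pointwise and in $L^2(\U)$, uniformly in $\bH$.

By the convergence of finite-dimensional distributions, $I_hf^\infty$ is Cauchy in probability in $L^2(\U)$, and converges to $f^\infty$ in probability at each point. Its $L^2$ limit is therefore $f^\infty$. Also $I_hf^{\bH}\to I_hf^\infty$ in distribution for each $h$. The lemma follows from \cite[Theorem 3.2]{Bil}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:tree}]
Let $J=\lceil C_0\log n\rceil$, $\delta=2^{-J}$ and $R=1/\delta$, where $C_0$ is large in terms of $K$ and $m$. We describe three building blocks and then assemble them.

\smallskip
\emph{Polynomials.} Let $P$ be a polynomial of degree $D=O(\log n)$ with moderate coefficients. We claim that a node of level $2$, with at most $(D+1)^d$ children and moderate parameters, can have an undisturbed pre-activation within $\delta$ of $P$ on $\U$.

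Substitute $(e^{\varsigma x_k}-1)/\varsigma=x_k+O(\varsigma)$ for each variable $x_k$. For a suitable $\varsigma\le1/D$ with $1/\varsigma$ moderate, this changes $P$ by at most $\delta/2$ on $\U$. The result is a linear combination, with moderate coefficients, of the functions $e^{\varsigma\mu\cdot x}$, where $\mu$ is a multi-index with $|\mu|\le D$. For $|y|\le1$,
\[
 \frac\Theta2\Bigl(1+\tanh\frac{y-\log\Theta}2\Bigr)=\frac{e^y}{1+e^y/\Theta}=e^y+O(1/\Theta).
\]
With a large enough moderate $\Theta$, one child for each exponential suffices.

\smallskip
\emph{Switches.} Let $S=\{Q_1>0,\dots,Q_m>0\}$ be a cell, normalized so that $\sup_\U|Q_i|=1$. The Remez-type inequality of \cite{BG} gives $m_d(\{x\in\U:|Q_i(x)|<\delta\})\lesssim\delta^{1/m}$. Let $E_S$ be the union of these $m$ sets.

We merge the $m$ inequalities into one by a device of Beigel, Reingold and Spielman \cite{BRS}. Put $p(y)=\prod_{j=0}^J(y+2^{-j})^{2m}$. For $y\in[\delta,1]$, all the ratios $|2^{-j}-y|/(2^{-j}+y)$ are at most $1$, and one of them is at most $1/3$. Hence $0\le p(-y)\le9^{-m}p(y)$. Consider
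\[
 \widetilde Q=\prod_ip(Q_i)-\sum_ip(-Q_i)\prod_{i'\ne i}p(Q_{i'}).
\]
Where all $Q_i\ge\delta$, we have $\widetilde Q\ge\frac12\prod_ip(Q_i)\ge\frac12\delta^{2m^2(J+1)}$. Where some $Q_i\le-\delta$, we have $p(-Q_i)\ge p(Q_i)$ and so $\widetilde Q\le0$. After a shift and a rescaling, we obtain a polynomial of degree $O(\log n)$ with moderate coefficients that is at least $3R$ on $S\setminus E_S$ and at most $-3R$ on $\U\setminus(S\cup E_S)$.

Realize this polynomial at a node of level $2$. Continue upwards, to any desired level $\ell\le L$, by a chain of nodes with weight $4R$ and bias $0$. If $x\notin E_S$ and the disturbances are at most $R$ in modulus, then every pre-activation in the chain has the correct sign and modulus at least $R$. The top node thus outputs $2\cdot\one_S(x)-1$ up to an error $2e^{-2R}$. We call this a \emph{switch of level $\ell$} for $S$.

\smallskip
\emph{Gated monomials.} Let $L\ge3$, let $x^\mu$ be a monomial of degree at most $m$, and let $G$ be a union of at most $N$ disjoint cells. Let $\Xi$ be the $(L-1)$-fold iterate of $\tanh$. For a small constant $c_0>0$, the function $y\mapsto\Xi^{-1}(c_0y)$ is analytic near the complex disc $|y|\le2$. Its Taylor polynomial $P$ of degree $J$ has bounded coefficients and satisfies $\Xi(P(y))=c_0y+O(\delta)$ on $[-1,1]$.

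Realize $P(x^\mu)$ at a node of level $2$, and continue up to level $L$ by a chain with weights $1$. The $L-1$ nodes of this chain are put in $\cA$. To its top node we also attach a switch of level $L-1$ for each cell of $G$, with weight $R/2$. We choose the bias of the top node so that, together, these contribute $R(\one_G-1)+O(\delta)$ to its pre-activation. Since $\tanh$ is $1$-Lipschitz, the output of the top node is
\[
 (c_0x^\mu+1)\one_G(x)-1+O(\delta)+O\Bigl(\sum_{\nu\text{ in the chain}}|Z_\nu(x)|\Bigr).
\]
The root can obtain $\one_G$ from switches of level $L$. It can therefore also obtain $x^\mu\one_G$, using bounded weights.

\smallskip
\emph{Assembly.} If the $P_k$ are constant, we attach to the root one switch of level $L$ for each cell. Otherwise $L\ge3$. In this case we divide the coefficients of the $P_k$ by $m$ and expand them to $J$ binary digits. Since the cells are disjoint, each function \eqref{eq:pp} equals
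\[
 m\sum_{|\mu|\le m}\sum_{j=1}^J2^{-j}x^\mu\bigl(\one_{G^+_{\mu j}}-\one_{G^-_{\mu j}}\bigr)+O(\delta),
\]
where each $G^\pm_{\mu j}$ is a union of some of its cells. So $f_*$ is produced by $O(\log n)$ gated monomials and $O(N\log n)$ switches, each with its own subtree. The spare children are switches of level $L$ for the cells $S_k'$. The tree has $\lessapprox N$ nodes, and the parameters of the root have total modulus $O(N\log n)$.

Let $E$ be the union of the sets $E_S$ over the $O(N)$ cells involved, so that $m_d(E)\lesssim n\delta^{1/m}$. All parameters and the number of nodes are moderate. We can therefore choose $\delta_0\le\delta$, with $1/\delta_0$ moderate, such that changing the parameters by at most $\delta_0$ amounts to changing each disturbance by at most $\delta$. For large $C_0$ we have $n^K+\delta\le R$ and $m_d(E)\le n^{-K}$, and the terms $O(\delta)$ add up to at most $n^{-K}$.
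\end{proof}

\begin{thebibliography}{99}

\bibitem{AKRT} B.~M. Afkham, K.~Knudsen, A.~K. Rasmussen and T.~Tarvainen, \emph{A Bayesian approach for consistent reconstruction of inclusions}, arXiv:2308.13673.

\bibitem{ACE} S.~Agapiou, I.~Castillo and P.~Egels, \emph{Leveraging tails for adaptation}, arXiv:2606.20480.

\bibitem{AW} S.~Agapiou and S.~Wang, \emph{Laplace priors and spatial inhomogeneity in Bayesian inverse problems}, Bernoulli 30 (2024).

\bibitem{ALL} F.~Aurzada, M.~Lifshits and W.~Linde, \emph{Small deviations of stable processes and entropy of the associated random operators}, Bernoulli 15 (2009).

\bibitem{BRS} R.~Beigel, N.~Reingold and D.~Spielman, \emph{PP is closed under intersection}, J. Comput. System Sci. 50 (1995).

\bibitem{BPY} A.~Bhattacharya, D.~Pati and Y.~Yang, \emph{Bayesian fractional posteriors}, Ann. Statist. 47 (2019).

\bibitem{Bil} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

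\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).

\bibitem{CD} E.~J. Cand\`es and D.~L. Donoho, \emph{Recovering edges in ill-posed inverse problems: optimality of curvelet frames}, Ann. Statist. 30 (2002).

\bibitem{CE} I.~Castillo and P.~Egels, \emph{Posterior and variational inference for deep neural networks with heavy-tailed weights}, arXiv:2406.03369.

\bibitem{Cor} A.~M. Cormack, \emph{Representation of a function by its line integrals, with some radiological applications. II}, J. Appl. Phys. 35 (1964).

\bibitem{DL} R.~Der and D.~Lee, \emph{Beyond Gaussian processes: on the distributions of infinite networks}, Advances in Neural Information Processing Systems 18 (2005).

\bibitem{Don} D.~L. Donoho, \emph{Wedgelets: nearly minimax estimation of edges}, Ann. Statist. 27 (1999).

\bibitem{FFP} S.~Favaro, S.~Fortini and S.~Peluchetti, \emph{Deep stable neural networks: large-width asymptotics and convergence rates}, Bernoulli 29 (2023).

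\bibitem{IF} M.~Imaizumi and K.~Fukumizu, \emph{Deep neural networks learn non-smooth functions effectively}, AISTATS 2019, arXiv:1802.04474.

\bibitem{JLLY} P.~Jung, H.~Lee, J.~Lee and H.~Yang, \emph{$\alpha$-stable convergence of heavy-/light-tailed infinitely wide neural networks}, Adv. in Appl. Probab. 55 (2023).

\bibitem{KK} I.~Kong and Y.~Kim, \emph{Posterior concentrations of fully-connected Bayesian neural networks with general priors on the weights}, J. Mach. Learn. Res. 26 (2025).

\bibitem{KT} A.~P. Korostelev and A.~B. Tsybakov, \emph{Minimax theory of image reconstruction}, Springer, 1993.

\bibitem{LS} M.~Lassas and S.~Siltanen, \emph{Can one use total variation prior for edge-preserving Bayesian inversion?}, Inverse Problems 20 (2004).

\bibitem{LDS} C.~Li, M.~Dunlop and G.~Stadler, \emph{Bayesian neural network priors for edge-preserving inversion}, Inverse Probl. Imaging 16 (2022).

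\bibitem{LG} M.~Li and S.~Ghosal, \emph{Bayesian detection of image boundaries}, Ann. Statist. 45 (2017).

\bibitem{LL} W.~V. Li and W.~Linde, \emph{Small deviations of stable processes via metric entropy}, J. Theoret. Probab. 17 (2004).

\bibitem{LB} J.~Lor\'ia and A.~Bhadra, \emph{Posterior inference on shallow infinitely wide Bayesian neural networks under weights with unbounded variance}, UAI 2024, PMLR 244.

\bibitem{Nat} F.~Natterer, \emph{The mathematics of computerized tomography}, SIAM, 2001.

\bibitem{Neal} R.~M. Neal, \emph{Bayesian learning for neural networks}, Springer, 1996.

\bibitem{NWA} H.~D. Nguyen, J.~Westerhout and J.~Arbel, \emph{Sieve-free ReLU Bayesian priors with near-minimax posterior contraction}, arXiv:2610.23308.

\bibitem{Osk} K.~I. Oskolkov, \emph{Ridge approximation, Chebyshev--Fourier analysis and optimal quadrature formulas}, Proc. Steklov Inst. Math. 219 (1997).

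\bibitem{ST} G.~Samorodnitsky and M.~S. Taqqu, \emph{Stable non-Gaussian random processes}, Chapman \& Hall, 1994.

\bibitem{Soto} T.~Soto, \emph{Wide stable neural networks: Sample regularity, functional convergence and Bayesian inverse problems}, arXiv:2407.03909.

\bibitem{Tsy} A.~B. Tsybakov, \emph{Introduction to nonparametric estimation}, Springer, 2009.

\bibitem{Wei} T.~Weissman, \emph{The relationship between causal and noncausal mismatched estimation in continuous-time AWGN channels}, IEEE Trans. Inform. Theory 56 (2010).

\bibitem{YB} Y.~Yang and A.~Barron, \emph{Information-theoretic determination of minimax rates of convergence}, Ann. Statist. 27 (1999).

\bibitem{Zhang} T.~Zhang, \emph{From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation}, Ann. Statist. 34 (2006).

\end{thebibliography}

\end{document}
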